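\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remarks}

\newcommand{\cl}{{\rm cl}}
\newcommand{\inte}{{\rm int}}

\begin{document}

\title[Stabilization of filtrations]{A short proof of the stabilization theorem\\ for filtrations between topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Solecki's theorem bounding, in terms of Borel complexity, the stage at which a filtration between two topologies stabilizes. The proof is the usual induction showing that Borel sets have the Baire property, with the levels recorded. It also yields the later extension of the theorem to $\kappa$-Baire topologies and, without any metrizability assumption, Solecki's theorem on approximating equivalence relations.
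\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Solecki's paper \cite[Theorem~4.1]{So1}. That theorem concerns filtrations, which are certain increasing transfinite sequences of topologies lying between two topologies $\sigma\subseteq\tau$. It bounds the number of steps a filtration needs to arrive at $\tau$ by the Borel complexity, over $\sigma$, of a neighborhood basis of $\tau$. Sequences of finer and finer topologies are a familiar tool of descriptive set theory; see \cite[Section~1]{Lo}, \cite[Sections~5.1--5.2]{BK}, and the references in \cite{So1}. Solecki gave a second proof of the theorem, under weaker hypotheses, in \cite[Theorem~3.1]{So2}. Our argument covers both versions. Section~\ref{Su:res} compares it with the two earlier proofs.

\subsection{Notions and notation}

{\em Throughout, $X$ is a set, and topology means topology on $X$.}

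Closure and interior in a topology $\tau$ are denoted by $\cl_\tau$ and $\inte_\tau$. The topology generated by topologies $\tau_i$, $i\in I$, is denoted by $\bigvee_{i\in I}\tau_i$. A family $\mathcal A$ of sets, not necessarily open, is a {\bf neighborhood basis} of $\tau$ if, whenever $x\in W\in\tau$, some $A\in\mathcal A$ satisfies $x\in\inte_\tau(A)$ and $A\subseteq W$.

We call $\tau$ {\bf Baire} if no non-empty $\tau$-open set is $\tau$-meager. A set $W$ is {\bf regular open} if $W=\inte_\tau(\cl_\tau(W))$, and $\tau$ is {\bf semiregular} if such sets form a basis of it. Regular topologies are semiregular.

Borel classes always refer to the topology named $\sigma$. The class ${\mathbf \Pi}^0_1$ consists of the $\sigma$-closed sets. For $0<\xi<\omega_1$, a set is in ${\mathbf \Pi}^0_{1+\xi}$ if its complement is a countable union of sets from $\bigcup_{\gamma<\xi}{\mathbf \Pi}^0_{1+\gamma}$.

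As in \cite{So1}, $\alpha\oplus 1$ stands for $\alpha+1$ if $\alpha$ is a successor ordinal and for $\alpha$ otherwise. Thus, $\xi<\alpha$ implies $\xi+1<\alpha\oplus 1$.

\subsection{Filtrations}

Let $\sigma\subseteq\tau$ be topologies. Following \cite{So1}, we call a sequence $(\tau_\xi)_{\xi<\rho}$ of topologies a {\bf filtration from $\sigma$ to $\tau$} if $\tau_0=\sigma$ and, for all $\gamma<\xi<\rho$, we have $\tau_\gamma\subseteq\tau_\xi\subseteq\tau$ and
\begin{equation}\label{E:fil}
\inte_\tau(F)\hbox{ is $\tau_\xi$-open for each $\tau_\gamma$-closed set }F.
\end{equation}
In \cite{So1}, this condition is written as $\inte_{\tau_\xi}(F)=\inte_\tau(F)$. The two forms are equivalent since $\tau_\xi\subseteq\tau$.

\subsection{Results and earlier proofs}\label{Su:res}

Both of Solecki's proofs approximate a ${\mathbf \Pi}^0_{1+\xi}$ set $A$ by a $\tau_\xi$-closed set. Both choose the closed set canonically, by deleting from $X$ all $\tau_\xi$-open sets in which $A$ is small. There may be uncountably many of these, so one has to pass from local smallness to global smallness. In \cite{So1}, this is done with tame, slight, and solid sets and with Stone's paracompactness theorem, which accounts for the metrizability assumptions made there. In \cite{So2}, it is done with two hierarchies of slight sets, defined by simultaneous recursion, and with a version of Banach's category theorem.

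We give up the canonical choice and read the closed set off from the way $A$ is built from $\sigma$-closed sets. Then only countable unions occur, no passage from local to global is needed, and ordinary $\tau$-meager sets can serve as the small sets. What remains is one short induction and one application of Baireness of $\tau$.

The whole proof is in Section~\ref{S:main}, and it relies on no outside results. In Section~\ref{S:more}, the same argument gives the two main theorems of \cite{So2} and the fixed point theorem \cite[Theorem~3.1]{So1}. In Section~\ref{S:eqr}, it gives the results of \cite[Section~5]{So1} on equivalence relations. All these statements are Solecki's. Our contribution is the proofs, together with some weakening of hypotheses, chiefly the removal of complete metrizability in Section~\ref{S:eqr}.

\section{Stabilization and Borel complexity}\label{S:main}

\begin{theorem}[Solecki]\label{T:main}
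Let $\alpha\leq\omega_1$, and let $(\tau_\xi)_{\xi\leq\alpha}$ be a filtration from $\sigma$ to a semiregular Baire topology $\tau$.

If $\bigcup_{\xi<\alpha}{\mathbf \Pi}^0_{1+\xi}$ contains a neighborhood basis of $\tau$, then $\tau_\alpha=\tau$.
\end{theorem}

\begin{remark}
{\bf 1.} In \cite[Theorem~4.1]{So1}, it is assumed in addition that $\tau$ is regular, that $\tau_\xi$ is metrizable for $\xi<\alpha$, and that $\tau_\alpha$ is Baire. These assumptions were removed in \cite{So2}.

{\bf 2.} The case $\alpha=\omega_1$ requires no separate treatment below.
\end{remark}

The induction in the next lemma is the classical one showing that Borel sets have the Baire property; see \cite[Proposition~8.22]{Ke}. The idea of tracking Borel levels through intermediate topologies, modulo sets meager in a finer topology, appears in Louveau's work with the Gandy--Harrington topology; compare \cite[Lemmas~8 and 9]{Lo}. The lemma takes the place of \cite[Lemma~4.8]{So1} and \cite[Lemma~4.2]{So2}, which are statements of the same shape about slight sets.

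\begin{lemma}\label{L:app}
Let $(\tau_\xi)_{\xi<\rho}$ be a filtration from $\sigma$ to $\tau$, and let $\xi<\min(\rho,\omega_1)$. For each $A\in{\mathbf \Pi}^0_{1+\xi}$, there is a $\tau_\xi$-closed set $F$ such that $A\triangle F$ is covered by countably many $\tau_\xi$-closed sets with empty $\tau$-interiors. In particular, $A\triangle F$ is $\tau$-meager.
\end{lemma}

\begin{proof}
We use induction on $\xi$. For $\xi=0$, take $F=A$. For $\xi>0$, write $X\setminus A=\bigcup_n A_n$ with $A_n\in{\mathbf \Pi}^0_{1+\gamma_n}$ and $\gamma_n<\xi$. Let $F_n$ be a $\tau_{\gamma_n}$-closed set given for $A_n$ by the inductive assumption, and put
\begin{equation}\label{E:def}
F=X\setminus\bigcup_n\inte_\tau(F_n).
\end{equation}
By \eqref{E:fil}, each $\inte_\tau(F_n)$ is $\tau_\xi$-open, so $F$ is $\tau_\xi$-closed. We have
\begin{equation}\label{E:err}
A\triangle F=\Bigl(\bigcup_n A_n\Bigr)\triangle\Bigl(\bigcup_n\inte_\tau(F_n)\Bigr)
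\subseteq\bigcup_n(A_n\triangle F_n)\cup\bigcup_n\bigl(F_n\setminus\inte_\tau(F_n)\bigr).
\end{equation}
Each $A_n\triangle F_n$ has a cover of the required kind, since $\tau_{\gamma_n}\subseteq\tau_\xi$. Each $F_n\setminus\inte_\tau(F_n)$ is itself $\tau_\xi$-closed and has empty $\tau$-interior.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $W$ be regular open in $\tau$, and let $x\in W$. By semiregularity, it suffices to find a $\tau_\alpha$-open set containing $x$ and contained in $W$. Choose $\xi<\alpha$ and $A\in{\mathbf \Pi}^0_{1+\xi}$ with $x\in\inte_\tau(A)$ and $A\subseteq W$. Since $\tau$ is Baire, Lemma~\ref{L:app} gives a $\tau_\xi$-closed set $F$ with
\begin{equation}\label{E:emp}
\inte_\tau(A\triangle F)=\emptyset.
\end{equation}
The sets $\inte_\tau(A)\setminus F$ and $\inte_\tau(F)\setminus\cl_\tau(A)$ are $\tau$-open subsets of $A\triangle F$, so both are empty. Therefore,
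\[
x\in\inte_\tau(A)\subseteq\inte_\tau(F)\subseteq\inte_\tau(\cl_\tau(A))\subseteq\inte_\tau(\cl_\tau(W))=W,
\]
and $\inte_\tau(F)$ is $\tau_\alpha$-open by \eqref{E:fil}.
\end{proof}

The limit case of \cite[Corollary~4.9]{So1} follows at once, with no need to check that the limit topology is Baire.

\begin{corollary}\label{C:lim}
Let $\alpha\leq\omega_1$ be a limit ordinal, and let $(\tau_\xi)_{\xi<\alpha}$ be a filtration from $\sigma$ to a semiregular Baire topology $\tau$.

If $\bigcup_{\xi<\alpha}{\mathbf \Pi}^0_{1+\xi}$ contains a neighborhood basis of $\tau$, then $\bigvee_{\xi<\alpha}\tau_\xi=\tau$.
\end{corollary}

\begin{proof}
Put $\tau_\alpha=\bigvee_{\xi<\alpha}\tau_\xi$. If $F$ is $\tau_\gamma$-closed and $\gamma<\alpha$, then $\inte_\tau(F)\in\tau_{\gamma+1}\subseteq\tau_\alpha$. So $(\tau_\xi)_{\xi\leq\alpha}$ is a filtration from $\sigma$ to $\tau$, and Theorem~\ref{T:main} applies.
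\end{proof}

\section{Further stabilization theorems}\label{S:more}

In the proof of Theorem~\ref{T:main}, Baireness of $\tau$ and the complexity of $A$ served only to produce a $\tau_\xi$-closed set $F$, with $\xi<\alpha$, satisfying \eqref{E:emp}. We now produce such a set in two other situations.

We first recall some definitions from \cite{So2}. Let $\kappa$ be an infinite cardinal. The topology $\tau$ is {\bf $\kappa$-Baire} if no non-empty open set is a union of fewer than $\kappa$ nowhere dense sets. It is {\bf $\pi$-semiregular} if every non-empty open set has a non-empty regular open subset. A family is a {\bf neighborhood $\pi$-basis} if every non-empty open set contains a member of the family with non-empty interior.

For a cardinal $\nu>0$, let ${\mathbf P}^\nu_0$ consist of the $\sigma$-closed sets. For $\xi>0$, let ${\mathbf P}^\nu_\xi$ consist of the complements of unions of at most $\nu$ sets from $\bigcup_{\gamma<\xi}{\mathbf P}^\nu_\gamma$. The class ${\mathbf \Pi}^{\kappa,0}_{1+\xi}$ is the union of the classes ${\mathbf P}^\nu_\xi$ over all $\nu<\kappa$ with $\xi<\nu^+$. The class ${\mathbf \Sigma}^{\kappa,0}_{1+\xi}$ consists of the complements of its members.

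The next theorem combines \cite[Theorems~3.1 and 3.3]{So2}.

\begin{theorem}[Solecki]\label{T:kappa}
Let $\kappa$ be an infinite cardinal, let $1\leq\alpha\leq\kappa$, and let $(\tau_\xi)_{\xi<\rho}$, with $\rho\geq\alpha$, be a filtration from $\sigma$ to a $\kappa$-Baire topology $\tau$.
\begin{enumerate}
\item[(i)] Suppose that $\tau$ is semiregular and that $\bigcup_{\xi<\alpha}{\mathbf \Pi}^{\kappa,0}_{1+\xi}$ contains a neighborhood basis of $\tau$. If $\alpha<\rho$, then $\tau_\alpha=\tau$. If $\alpha$ is a limit ordinal, then $\bigvee_{\xi<\alpha}\tau_\xi=\tau$.

\item[(ii)] Suppose that $\tau$ is $\pi$-semiregular and that $\bigcup_{\xi<\alpha}{\mathbf \Sigma}^{\kappa,0}_{1+\xi}$ contains a neighborhood $\pi$-basis of $\tau$. Then every non-empty $\tau$-open set has a non-empty subset that is $\tau_\xi$-open for some $\xi<\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a cardinal $0<\nu<\kappa$, and let $\mathcal I$ be the family of unions of at most $\nu$ sets that are $\tau$-nowhere dense. This is an ideal closed under unions of $\nu$ sets: for infinite $\nu$ because $\nu\cdot\nu=\nu$, and for finite $\nu$ because $\mathcal I$ is then the ideal of nowhere dense sets.

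By induction on $\xi<\alpha$, each $A\in{\mathbf P}^\nu_\xi$ satisfies $A\triangle F\in\mathcal I$ for some $\tau_\xi$-closed $F$. Indeed, take $F=A$ if $\xi=0$. Otherwise define $F$ by \eqref{E:def}, with $n$ now ranging over a set of size at most $\nu$, and note that the right-hand side of \eqref{E:err} is in $\mathcal I$. Members of $\mathcal I$ have empty $\tau$-interiors since $\tau$ is $\kappa$-Baire. As $\nu$ was arbitrary, each $A\in{\mathbf \Pi}^{\kappa,0}_{1+\xi}$, $\xi<\alpha$, satisfies \eqref{E:emp} with some $\tau_\xi$-closed $F$.

Point (i) now follows by the proofs of Theorem~\ref{T:main} and Corollary~\ref{C:lim}.

For (ii), it is enough to consider a non-empty regular open set $W$. Choose $\xi<\alpha$ and $A\in{\mathbf \Sigma}^{\kappa,0}_{1+\xi}$ with $A\subseteq W$ and $\inte_\tau(A)\not=\emptyset$. Applying the above to $X\setminus A$, we get a $\tau_\xi$-open set $U$ with $\inte_\tau(A\triangle U)=\emptyset$. Then $U\not=\emptyset$, since $\inte_\tau(A)\not=\emptyset$. The $\tau$-open set $U\setminus\cl_\tau(A)$ lies in $A\triangle U$, so it is empty. Hence $U\subseteq\inte_\tau(\cl_\tau(A))\subseteq W$.
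\end{proof}

For regular $\tau$, the following is \cite[Theorem~3.1]{So1}, where the hypothesis on interiors is written as $\sigma=(\sigma,\tau)$.

\begin{theorem}\label{T:fix}
Let $\sigma\subseteq\tau$, where $\tau$ is semiregular and Baire. Suppose that the sets with the Baire property in $\sigma$ form a neighborhood basis of $\tau$. If the $\tau$-interior of every $\sigma$-closed set is $\sigma$-open, then $\sigma=\tau$.
\end{theorem}

\begin{proof}
The hypothesis on interiors says that $\tau_0=\tau_1=\sigma$ is a filtration from $\sigma$ to $\tau$. It also implies that $\sigma$-closed, $\sigma$-nowhere dense sets have empty $\tau$-interiors, so $\sigma$-meager sets are $\tau$-meager. A set $A$ with the Baire property in $\sigma$ differs from some $\sigma$-closed set $F$ by a $\sigma$-meager set, and then \eqref{E:emp} holds. The proof of Theorem~\ref{T:main}, with $\xi=0$ and $\alpha=1$, gives $\tau_1=\tau$.
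\end{proof}

\section{Approximating equivalence relations from above}\label{S:eqr}

Fix $\alpha\leq\omega_1$, a filtration $(\tau_\xi)_{\xi<\alpha}$ from $\sigma$ to $\tau$, and an equivalence relation $E$ on $X$. As in \cite[Section~5]{So1}, for $\xi<\alpha$, define an equivalence relation $E_\xi\supseteq E$ by
\[
xE_\xi y\;\Longleftrightarrow\;\cl_{\tau_\xi}([x]_E)=\cl_{\tau_\xi}([y]_E).
\]
Call a set {\bf $\xi$-thin} if it is covered by countably many $\tau_\xi$-closed sets with empty $\tau$-interiors, as in Lemma~\ref{L:app}.

\begin{theorem}\label{T:eq}
Suppose that, for each $\xi<\alpha$, no non-empty relatively $\tau_\xi$-open subset of an $E$-class is $\xi$-thin.

If $\xi<\alpha$ and $[x]_E\in{\mathbf \Pi}^0_{1+\xi}$, then $[x]_{E_\xi}=[x]_E$. Consequently, if every $E$-class belongs to $\bigcup_{\xi<\alpha}{\mathbf \Pi}^0_{1+\xi}$, then $E=\bigcap_{\xi<\alpha}E_\xi$.
\end{theorem}

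\begin{proof}
Let $xE_\xi y$, and put $A=[x]_E$ and $B=[y]_E$. By Lemma~\ref{L:app}, there is a $\tau_\xi$-closed set $F$ with $A\triangle F$ being $\xi$-thin. The set $A\setminus F$ is $\xi$-thin and relatively $\tau_\xi$-open in $A$, so it is empty. Hence
\[
B\subseteq\cl_{\tau_\xi}(B)=\cl_{\tau_\xi}(A)\subseteq F.
\]
It follows that $B\setminus A\subseteq F\setminus A$ is $\xi$-thin. Since $B$ is not $\xi$-thin, it meets $A$, that is, $xEy$.
\end{proof}

To compare this with \cite{So1}, recall that a set $C$ is called {\bf $\beta$-solid} there if, whenever countably many $\beta$-tame sets cover a non-empty relatively $\tau_\beta$-open subset of $C$, one of them has non-empty $\tau_\beta$-interior. All we need to know about $\beta$-tame sets is that, by their definition, they include the $\tau_\xi$-closed sets for $\xi<\beta$. Points (i) and (ii) below are \cite[Theorem~5.1]{So1} and \cite[Corollary~5.3]{So1}, respectively, with the assumption of complete metrizability omitted.

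\begin{corollary}
Suppose that every $E$-class belongs to $\bigcup_{\xi<\alpha}{\mathbf \Pi}^0_{1+\xi}$. Each of the following conditions implies $E=\bigcap_{\xi<\alpha}E_\xi$.
\begin{enumerate}
\item[(i)] The given filtration is an initial part of a filtration $(\tau_\xi)_{\xi<\alpha\oplus 1}$ from $\sigma$ to $\tau$, for which every $E$-class is $\beta$-solid for all $\beta<\alpha\oplus 1$.

\item[(ii)] The topology $\tau$ is Baire, and every $E$-class is $\tau$-open.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\xi<\alpha$, and let $V$ be a non-empty relatively $\tau_\xi$-open subset of an $E$-class. By Theorem~\ref{T:eq}, it suffices to see that $V$ is not $\xi$-thin.

Under (i), the class is $(\xi+1)$-solid, and $V$ is relatively $\tau_{\xi+1}$-open in it. So every countable cover of $V$ by $\tau_\xi$-closed sets has a member with non-empty $\tau_{\xi+1}$-interior, hence with non-empty $\tau$-interior.

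Under (ii), the set $V$ is $\tau$-open, so it is not $\tau$-meager, whereas $\xi$-thin sets are.
\end{proof}

\end{document}
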